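\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\sF{{\cal F}}
\def\sG{{\cal G}}
\def\sL{{\cal L}}
\def\sM{{\cal M}}
\def\sT{{\cal T}}
\def\al{\alpha}
\def\eps{\varepsilon}
\def\lam{\lambda}
\def\phi{\varphi}
\def\del{\partial}
\def\norm#1{{\Vert #1\Vert}}
\def\proof{{\medskip\noindent{\bf Proof. }}}
\def\qed{{\hfill$\square$\bigskip}}

\begin{document}

\title{An $L^2$ proof of the Bass--Lavrentiev theorem on degenerate
reflecting diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bass and Lavrentiev proved that the submartingale problem for
\[
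\sL f(x)=\sum_{i=1}^d a_i(x)x_i^{\al_i}\frac{\del^2 f}{\del x_i^2}(x)
+\sum_{i=1}^d b_i(x)\frac{\del f}{\del x_i}(x)
\]
on $[0,\infty)^d$ has exactly one solution that spends zero time on the
boundary. Here $0<\al_i<1$, the $a_i$ are continuous and lie between two
positive constants, and the drift is bounded and measurable. Their proof
rests on an inequality of Krylov type, derivative estimates for Bessel
kernels, and Littlewood--Paley theory. We give a short proof that needs
none of these. A power substitution removes the reflection. The law of the
new process, rescaled about its starting point, is expanded in Hermite and
Laguerre polynomials, and one $L^2$ inequality for the coefficients leads
to both existence and uniqueness.

\vskip.2cm
\noindent{\it Keywords:} submartingale problem, degenerate diffusions, weak
uniqueness, Hermite polynomials, Laguerre polynomials

\vskip.2cm
\noindent{\it Subject Classification: Primary 60H10; Secondary 60J60}
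\end{abstract}

\section{Introduction}

Let $\R_+=[0,\infty)$. Our subject is the normally reflected diffusion in
$\R_+^d$ with generator
\begin{equation}\label{L}
\sL f(x)=\sum_{i=1}^d a_i(x)x_i^{\al_i}f_{ii}(x)+\sum_{i=1}^d b_i(x)f_i(x),
\end{equation}
where $f_i=\del f/\del x_i$ and $f_{ii}=\del^2f/\del x_i^2$. Throughout,
$0<\al_i<1$, each $a_i$ is continuous and lies between two positive
constants, and each $b_i$ is a bounded Borel function. Let $\Delta_i$ be
the face $\{x_i=0\}$ of the orthant and let $\Delta=\bigcup_i\Delta_i$.

A law on $C([0,\infty);\R_+^d)$, with coordinate process $X$, solves the
\emph{submartingale problem} for $\sL$ started at $x$ if $X_0=x$ a.s.\ and
\begin{equation}\label{sub}
f(X_t)-f(X_0)-\int_0^t\sL f(X_s)\,ds
\end{equation}
is a submartingale for all $f\in C_b^2(\R_+^d)$ that satisfy $f_i\ge0$ on
$\Delta_i$ for every $i$. The corresponding stochastic equations are
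\begin{equation}\label{SDE}
dX^i_t=\sqrt{2a_i(X_t)}\,(X^i_t)^{\al_i/2}\,dW^i_t+b_i(X_t)\,dt+dL^i_t,
\qquad X^i_t\ge0,\quad X_0=x.
\end{equation}
In a weak solution, $W$ is a $d$-dimensional Brownian motion for a
filtration to which $X$ and $L$ are adapted, and $L^i$ is continuous,
nondecreasing, and grows only when $X^i=0$. A solution can be sticky at the
boundary, so uniqueness requires a further condition. We say that $X$
\emph{spends zero time in $\Delta$} if $\int_0^\infty1_\Delta(X_s)\,ds=0$
a.s. We give a new proof of the main theorem of Bass and Lavrentiev
\cite{BL}.

\begin{theorem}\label{main}
Let $x\in\R_+^d$.

(a) Exactly one solution of the submartingale problem for $\sL$ started at
$x$ spends zero time in $\Delta$.

(b) The system (\ref{SDE}) has a weak solution that spends zero time in
$\Delta$, and the law of $(X,W)$ is the same for all such solutions.
\end{theorem}

The exact class of test functions does not matter. We prove uniqueness
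using only those with compact support, and the solution we construct makes
(\ref{sub}) a local submartingale for every $f\in C^2$ that satisfies the
boundary condition.

\medskip
The proof in \cite{BL} is a perturbation argument in $L^p$ for large $p$,
following Stroock and Varadhan \cite{SV}. It needs a Krylov inequality up
to the boundary, bounds on derivatives of Bessel transition densities for
the first order terms, and Littlewood--Paley theory for the second order
terms.

The substitution $y_i=x_i^{2-\al_i}$, a variant of the one that produces
Bessel processes in \cite{BL}, turns $\sL$ into an operator
$\sum_i(\gamma_i(y)y_if_{ii}+\beta_i(y)f_i)$. With continuous coefficients,
such operators were treated by Athreya, Barlow, Bass, and Perkins
\cite{ABBP}; see also \cite[Theorem 1.4]{BP1}. Those papers perturb squared
Bessel processes in $L^2$. This handles almost every starting point, and
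the other points are reached through a Markov selection and a continuity
theorem for resolvents. Our $\beta_i$ are discontinuous, and we do not use
those results. Pop \cite{Pop} adds singular drifts to such operators by
Girsanov's theorem and obtains uniqueness among Markov solutions. In the
nondegenerate case Bass and Perkins \cite{BP2} have an elementary proof of
uniqueness, but it needs a H\"older or Dini condition.

\medskip
We also work in $L^2$, but with a reference measure that depends on time.
At time $t$ it is the law of a constant coefficient model process started
at the given point. A point mass is then a harmless initial condition in
every dimension. After rescaling, this law is a fixed product of gamma and
normal distributions, the test functions are polynomials, and the first and
second order estimates are integrations by parts. They give one inequality,
Lemma \ref{energy}. Applied to the law of a solution, it shows that the law
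has a square integrable density at almost every time, which replaces
Krylov's inequality. Applied to the difference of two laws, it shows that
the difference is zero.

The scheme of perturbation and localization is that of \cite{SV}, and the
squared Bessel model is that of \cite{ABBP}. The use of $L^2$ weights
centered at a point for equations in nondivergence form goes back to Cordes
\cite{Co}, and self-similar variables with Gaussian weights are familiar
from semilinear heat equations; see \cite{EsK}. Apart from textbook
stochastic calculus, we quote only two classical facts about Hermite and
Laguerre polynomials, stated in (\ref{classical}).

\medskip
Section 2 removes the reflection. Section 3 contains the estimates for
polynomials, and Section 4 applies them to processes. Existence is proved
in Section 5 and uniqueness in Section 6.

\section{Preliminaries}

We write $|B|$ for Lebesgue measure, $\sigma(f)$ for $\int f\,d\sigma$, and
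$|\sigma|$ for the variation measure of $\sigma$. The positive constants
$c,c'$ may differ at each appearance.

For $0\le m\le d$ let $E_m=\R_+^m\times\R^{d-m}$, and put $v_i(y)=y_i$ for
$i\le m$ and $v_i(y)=1$ for $i>m$. Call an operator
\[
\sG f=\sum_{i=1}^d(\gamma_iv_if_{ii}+\beta_if_i)
\]
on $E_m$ \emph{admissible} if the following hold. The $\gamma_i$ are
continuous and lie between two positive constants. The $\beta_i$ are Borel
and grow at most linearly. For some $\delta>0$ and each $i\le m$, we have
$\beta_i\ge\delta$ on $\{y_i\le\delta\}$, and $\beta_i$ is continuous at
every point of $\{y_i=0\}$.

A \emph{solution for $\sG$} is a law on $C([0,\infty);E_m)$ under which
$f(Y_t)-\int_0^t\sG f(Y_s)\,ds$ is a martingale for all
$f\in C_c^\infty(\R^d)$. Here $Y$ is the coordinate process and
$\sF_t=\sigma(Y_s:s\le t)$. For a stopping time $S$, the $\sigma$-field
$\sF_S$ is generated by the path stopped at $S$. We use the following
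standard facts; see \cite[Section 5.3]{EK} and
\cite[Sections 1.3 and 6.1]{SV}.

\begin{itemize}
\item[(i)] The solutions for $\sG$ are the laws of the $E_m$-valued weak
solutions of
$dY^i_t=\sqrt{2(\gamma_iv_i)(Y_t)}\,dW^i_t+\beta_i(Y_t)\,dt$.

\item[(ii)] Fix an initial law with compact support. An It\^o equation on
$\R^d$ with continuous coefficients of linear growth has a weak solution.
A common linear growth bound on the coefficients gives uniform bounds on
the moments of $\sup_{s\le t}|Y_s|$, and tightness.

\item[(iii)] Given $\sF_S$, the conditional law of $Y_{S+\cdot}$ under a
solution is, a.s.\ on $\{S<\infty\}$, a solution started at $Y_S$.
Conversely, a solution up to a bounded stopping time $S$ can be continued
for all time, provided some solution has the law of $Y_S$ as its initial
law.
\end{itemize}

Sections 3--6 are devoted to the following result.

\begin{theorem}\label{G}
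If $\sG$ is admissible and $y\in E_m$, there is exactly one solution for
$\sG$ started at $y$.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{main} from Theorem \ref{G}.}
Let $p_i=2-\al_i\in(1,2)$ and $\Gamma(x)=(x_1^{p_1},\dots,x_d^{p_d})$.
Define $\sG$ on $E_d=\R_+^d$ by setting, for $y=\Gamma(x)$,
\[
\gamma_i(y)=p_i^2a_i(x),\qquad
\beta_i(y)=p_i(p_i-1)a_i(x)+p_ix_i^{p_i-1}b_i(x).
\]
The factor $x_i^{p_i-1}=y_i^{1-1/p_i}$ vanishes on $\{y_i=0\}$ and grows
sublinearly, so $\sG$ is admissible.

\smallskip
\emph{Step 1. A solution for $\sG$ started at $\Gamma(x)$ gives a weak
solution of (\ref{SDE}) that spends zero time in $\Delta$.}
Represent $Y$ as in (i) and let $X=\Gamma^{-1}(Y)$. Fix $i$, drop it from
the notation, and let $q=1/p$. For $\eta>0$, It\^o's formula gives
\[
d(Y_t+\eta)^q=\Big(\frac{Y_t}{Y_t+\eta}\Big)^{1-q}
\big(\sqrt{2a}\,X_t^{\al/2}\,dW_t+b\,dt\big)+dL^\eta_t,
\]
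where
\[
L^\eta_t=(p-1)\int_0^ta\,\eta\,(Y_s+\eta)^{q-2}\,ds .
\]
As $\eta\to0$, the other terms of the integrated identity converge in
probability, locally uniformly in $t$, by dominated convergence. Hence
$L^\eta$ converges to a continuous nondecreasing process $L$, and $L$ is
constant on every interval where $Y>0$. Since
$L^\eta_t\ge c\eta^{q-1}\int_0^t1_{\{Y_s=0\}}\,ds$ and $q<1$, the time spent
at $0$ is zero. The limiting identity is therefore (\ref{SDE}).

\smallskip
\emph{Step 2. A weak solution of (\ref{SDE}) solves the submartingale
problem.}
By It\^o's formula, (\ref{sub}) is a local martingale plus the
nondecreasing process $\sum_i\int_0^tf_i(X_s)\,dL^i_s$. Since
$X^i\,dL^i=0$, It\^o's formula and Gronwall's lemma show that $\E|X_t|^2$
is locally bounded. This gives the required integrability for $f\in C_b^2$.

\smallskip
\emph{Step 3. If $X$ solves the submartingale problem and spends zero time
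in $\Delta$, then the law of $\Gamma(X)$ is a solution for $\sG$.}
For $F\in C_c^\infty(\R^d)$ and $0<\eta\le1$, let
\[
\chi_i(r)=(r+\eta)^{p_i}-p_i\eta^{p_i-1}r,\qquad
f^\eta(x)=F(\chi_1(x_1),\dots,\chi_d(x_d)).
\]
The $f^\eta$ are supported in a fixed compact set. As $\chi_i'(0)=0$, both
$f^\eta$ and $-f^\eta$ are test functions, so (\ref{sub}) is a martingale
for $f^\eta$. We have
\[
\sL f^\eta=\sum_i\Big(a_ix_i^{\al_i}(\chi_i')^2F_{ii}
+(a_ix_i^{\al_i}\chi_i''+b_i\chi_i')F_i\Big)
\]
and $x_i^{\al_i}\chi_i''=p_i(p_i-1)(x_i/(x_i+\eta))^{\al_i}$. Thus
$\sL f^\eta$ is bounded uniformly in $\eta$ and tends to
$(\sG F)\circ\Gamma$ off $\Delta$, while $f^\eta\to F\circ\Gamma$.
Dominated convergence proves the claim.

\smallskip
These steps and Theorem \ref{G} prove (a), the existence in (b), and the
uniqueness of the law of $X$ in (b). Finally, in any solution as in (b),
$W^i_t$ is the limit in probability, as $\eta\to0$, of
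\[
\int_0^t\frac{X^i_s}{X^i_s+\eta}\,dW^i_s
=\int_0^t\frac{(X^i_s)^{1-\al_i/2}}{(X^i_s+\eta)\sqrt{2a_i(X_s)}}\,
\big(dX^i_s-b_i(X_s)\,ds\big).
\]
The right side is a limit in probability of Riemann sums that involve only
$X$. So the law of $X$ determines that of $(X,W)$.
\qed

\section{First and second order estimates}

Fix $m$ and positive numbers $\theta_1,\dots,\theta_m$. Put $\kappa_i=1$
for $i\le m$, and put $\kappa_i=\frac12$ and $\theta_i=0$ for $i>m$. Define
a function $\psi$ and a probability measure $\pi$ on $E_m$ by
\[
\psi(z)=\sum_{i\le m}z_i+\frac14\sum_{i>m}z_i^2,\qquad
\pi(dz)=c\,e^{-\psi(z)}\prod_{i\le m}z_i^{\theta_i-1}\,dz .
\]
The norm of $L^2(\pi)$ is written $\norm{\cdot}$. With
$\ell_i=\theta_i-\kappa_iz_i$, integration by parts gives
\begin{equation}\label{ibp}
\pi(v_if_i+\ell_if)=0\qquad\mbox{for every polynomial }f.
\end{equation}
Let
\[
N_iu=-v_iu_{ii}-\ell_iu_i,\qquad N=N_1+\dots+N_d .
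\]

For $n\in\{0,1,\dots\}^d$ let $|n|=\sum_in_i$, and let $\phi_n$ be the
product of the orthonormal polynomials of degrees $n_1,\dots,n_d$ for the
marginals of $\pi$. Up to normalization, the factors are the Laguerre
polynomials $L_{n_i}^{(\theta_i-1)}(z_i)$ for $i\le m$ and the Hermite
polynomials $H_{n_i}(z_i/2)$ for $i>m$; we take $\phi_0=1$. By (\ref{ibp}),
$N_i$ is symmetric on polynomials. It maps $z_i^j$ to $\kappa_ijz_i^j$ plus
terms of lower degree. Hence $N_i\phi_n=\kappa_in_i\phi_n$, and
\[
N\phi_n=\lam_n\phi_n,\qquad\mbox{where }
\lam_n=\sum_i\kappa_in_i\ge\tfrac12\mbox{ for }n\ne0.
\]
In particular $\norm{N_iu}\le\norm{Nu}$ for every polynomial $u$.

Let $\sT$ be the set of the $2d$ operators $u\mapsto u_i$ and
$u\mapsto v_iu_{ii}$.

\begin{lemma}\label{poly}
There is a constant $c_0$, depending only on the $\theta_i$, such that
$\norm{Tu}\le c_0\norm{Nu}$ for all $T\in\sT$ and all complex polynomials
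$u$.
\end{lemma}

\proof
We may take $u$ real. Expanding $(N_iu)^2$ and using (\ref{ibp}) with
$f=\ell_iu_i^2$, we find
\[
\norm{N_iu}^2=\norm{v_iu_{ii}}^2+\kappa_i\,\pi(v_iu_i^2).
\]
This covers every case except $Tu=u_i$ with $i\le m$. For that case,
(\ref{ibp}) with $f=u_i^2$ gives
\[
\theta_i\norm{u_i}^2=\pi(z_iu_i^2)-2\pi(z_iu_iu_{ii})
\le\norm{N_iu}^2+2\norm{u_i}\,\norm{N_iu},
\]
and so $\norm{u_i}\le c\norm{N_iu}$.
\qed

We need two classical facts. For $z,z'\in E_m$ and $0<\rho<1$,
\begin{equation}\label{classical}
|\phi_n(z)|\le c(1+|n|)^{c}e^{\psi(z)/2},\qquad
K_\rho(z,z'):=\sum_n\rho^{2|n|}\phi_n(z)\phi_n(z')\ge0 .
\end{equation}
Both follow from the one-dimensional case by taking products. The bound is
\cite[22.14.13, 22.14.14, 22.14.17]{AS}, and the sign is read off from the
Hille--Hardy and Mehler formulas \cite[18.18.27, 18.18.28]{NIST}.

Let $\sM$ be the set of signed measures $\sigma$ on $E_m$ with
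$|\sigma|(e^{\psi/2})<\infty$. For $\sigma\in\sM$ and $0<\rho\le1$ define
\[
[\sigma]_\rho^2=\sum_n\rho^{2|n|}\sigma(\phi_n)^2\in[0,\infty].
\]
We are interested in $\rho=1$. The values $\rho<1$ provide approximations
that are known in advance to be finite.

\begin{lemma}\label{norms}
Let $\sigma\in\sM$.

(a) If $\rho<1$, then $[\sigma]_\rho\le c(\rho)\,|\sigma|(e^{\psi/2})$. If
also $|\sigma|\le\nu\in\sM$, then $[\sigma]_\rho\le[\nu]_\rho$.

(b) $[\sigma]_1$ is finite if and only if $\sigma=g\pi$ for some
$g\in L^2(\pi)$, and then $[\sigma]_1=\norm g$.

(c) For $0<\rho\le1$ and $T\in\sT$,
\[
\sum_{n\ne0}\rho^{2|n|}\lam_n^{-2}\,\sigma(T\phi_n)^2
\le c_0^2\,[\sigma]_\rho^2 .
\]
\end{lemma}

\proof
(a) The bound in (\ref{classical}) gives the first assertion and justifies
the identity $[\sigma]_\rho^2=\iint K_\rho\,d\sigma\,d\sigma$. The second
assertion follows because $K_\rho\ge0$.

(b) If $[\sigma]_1<\infty$, let $g=\sum_n\sigma(\phi_n)\phi_n$, so that
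$\norm g=[\sigma]_1$. The measure $\sigma-g\pi$ annihilates polynomials,
and its variation integrates $e^{\psi/4}$ by Cauchy--Schwarz. Its Fourier
transform is thus real analytic, with all derivatives zero at the origin.
So $\sigma=g\pi$. The converse follows from Bessel's inequality.

(c) For complex $\zeta\ne0$ define $D_\zeta$ on polynomials by
$D_\zeta\phi_n=\zeta^{|n|}\phi_n$. Fix a polynomial $u$ and let
$w_\zeta=D_\zeta^{-1}TD_\zeta u$. Since $T$ does not raise degrees, only
nonnegative powers of $\zeta$ occur in $w_\zeta$. When $|\zeta|=1$, the map
$D_\zeta$ is an isometry that commutes with $N$, so
$\norm{w_\zeta}\le c_0\norm{Nu}$ by Lemma \ref{poly}. By the maximum
principle the same bound holds at $\zeta=\rho$. Hence
\[
|\sigma(TD_\rho u)|=|\sigma(D_\rho w_\rho)|
\le[\sigma]_\rho\norm{w_\rho}\le c_0[\sigma]_\rho\norm{Nu}.
\]
Now take the supremum over finite sums
$u=\sum_{n\ne0}\xi_n\lam_n^{-1}\phi_n$ with $\xi_n$ real and
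$\sum\xi_n^2=1$.
\qed

\section{Occupation time estimates}

We keep the notation of Section 3 and set
\[
\eps=\min\Big\{\frac16,\ \frac1{6dc_0},\
\frac{\theta_1}2,\dots,\frac{\theta_m}2\Big\}.
\]
Consider a continuous $E_m$-valued process $Y$ with
\begin{equation}\label{ito}
dY^i_t=\sqrt{2\gamma^i_t\,v_i(Y_t)}\,dW^i_t+\beta^i_t\,dt,\qquad Y_0=0,
\end{equation}
where $\gamma^i$ and $\beta^i$ are progressively measurable and
\begin{equation}\label{small}
|\gamma^i_t-1|\le\eps,\qquad|\beta^i_t-\theta_i|\le\eps .
\end{equation}
For $0<t\le1$ let $Z^i_t=t^{-\kappa_i}Y^i_t$, and let $\nu_t$ be the law of
$Z_t$. (In the model case $\gamma^i=1$, $\beta^i=\theta_i$, this law is
$\pi$ for every $t$.)

\begin{lemma}\label{expo}
$\sup_{0<t\le1}\nu_t(e^{\psi/2})<\infty$.
\end{lemma}

\proof
Let $R_s=\psi(Y_s)$. The drift of $R$ is at most $c+\eps R_s$, and
$d\langle R\rangle_s\le2(1+\eps)R_s\,ds$ because
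$\sum_iv_i\psi_i^2=\psi$. Fix $t\le1$, and for $s\le t$ let
$A_s=(t+3s)/2\in[t/2,2]$. The drift of $e^{R_s/A_s}$, divided by
$e^{R_s/A_s}$, is at most
\[
\frac{c}{A_s}+\Big(\eps A_s+1+\eps-\frac32\Big)\frac{R_s}{A_s^2}
\le\frac{2c}t .
\]
So $\exp(R_s/A_s-2cs/t)$ is a positive local supermartingale on $[0,t]$,
and $\E e^{R_t/(2t)}\le e^{2c}$. Finally, $R_t/t=\psi(Z_t)$.
\qed

For a polynomial $u$, It\^o's formula gives
\begin{equation}\label{Z}
du(Z_t)=dM_t+\Big(-Nu(Z_t)+\sum_{T\in\sT}e^T_t\,Tu(Z_t)\Big)\frac{dt}t,
\end{equation}
where $e^T_t=\gamma^i_t-1$ if $Tu=v_iu_{ii}$, and
$e^T_t=t^{1-\kappa_i}\beta^i_t-\theta_i$ if $Tu=u_i$. In both cases
$|e^T_t|\le\eps$. By Lemma \ref{expo}, the stochastic integral $M$ is a
martingale on $[s,1]$ for each $s>0$.

By a \emph{family} we mean a measurable family
$\sigma=(\sigma_t)_{0<t\le1}$ in $\sM$ with
$\sup_t|\sigma_t|(e^{\psi/2})<\infty$. For a family, let
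\[
I_\rho(\sigma)=\int_0^1[\sigma_t]_\rho^2\,\frac{dt}{\sqrt t}.
\]

\begin{lemma}\label{energy}
Let $\sigma$ and $\sigma^T$, $T\in\sT$, be families. Suppose that for every
polynomial $u$ the function $t\mapsto\sigma_t(u)$ is locally absolutely
continuous on $(0,1]$, and
\begin{equation}\label{forward}
t\frac d{dt}\sigma_t(u)=-\sigma_t(Nu)+\sum_{T\in\sT}\sigma^T_t(Tu)
\qquad\mbox{for a.e.\ }t.
\end{equation}
If $0<\rho\le1$ and $[\sigma^T_t]_\rho\le\eps[\sigma_t]_\rho$ for all $T$
and a.e.\ $t$, then
\[
I_\rho(\sigma)\le\int_0^1\sigma_t(1)^2\,\frac{dt}{\sqrt t}
+\frac12I_\rho(\sigma).
\]
\end{lemma}

\proof
Fix $n\ne0$. The functions $f(t)=\sigma_t(\phi_n)$ and
$g(t)=\sum_T\sigma^T_t(T\phi_n)$ are bounded, and $tf'=-\lam_nf+g$.
Integrating the derivative of $\frac12\sqrt t\,f^2$ over $(0,1]$, we get
\[
0\le\tfrac12f(1)^2
=\int_0^1\Big(fg-\big(\lam_n-\tfrac14\big)f^2\Big)\frac{dt}{\sqrt t}.
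\]
Since $\lam_n-\frac14\ge\frac12\lam_n$, Cauchy--Schwarz yields
\[
\int_0^1f^2\,\frac{dt}{\sqrt t}
\le\frac4{\lam_n^2}\int_0^1g^2\,\frac{dt}{\sqrt t}
\le\frac{8d}{\lam_n^2}\sum_{T\in\sT}
\int_0^1\sigma^T_t(T\phi_n)^2\,\frac{dt}{\sqrt t}.
\]
Multiply by $\rho^{2|n|}$ and sum over $n\ne0$. By Lemma \ref{norms}(c),
the sum is at most
\[
8dc_0^2\sum_{T\in\sT}I_\rho(\sigma^T)
\le16d^2c_0^2\eps^2I_\rho(\sigma)\le\tfrac12I_\rho(\sigma).
\]
It remains to add the term $n=0$.
\qed

\begin{theorem}\label{density}
Under (\ref{ito}) and (\ref{small}), $I_1(\nu)\le4$. If $m=0$, then for
every Borel set $B$,
\begin{equation}\label{occ}
\E\int_0^11_B(Y_t)\,dt\le2|B|^{1/(2d)}.
\end{equation}
\end{theorem}

\proof
Taking expectations in (\ref{Z}) shows that (\ref{forward}) holds for $\nu$
and the measures $\nu^T_t(B)=\E[e^T_t;Z_t\in B]$, which satisfy
$|\nu^T_t|\le\eps\nu_t$. Let $\rho<1$. By Lemmas \ref{norms}(a) and
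\ref{expo}, $[\nu^T_t]_\rho\le\eps[\nu_t]_\rho$ and $I_\rho(\nu)<\infty$.
Lemma \ref{energy} gives $I_\rho(\nu)\le2+\frac12I_\rho(\nu)$, so
$I_\rho(\nu)\le4$. Now let $\rho\uparrow1$.

If $m=0$, then $\pi$ is a probability measure whose Lebesgue density is at
most $1$. By Lemma \ref{norms}(b), for a.e.\ $t$,
\[
\P(Y_t\in B)\le[\nu_t]_1\,\pi(t^{-1/2}B)^{1/2}
\le[\nu_t]_1\,\pi(t^{-1/2}B)^{1/(2d)}
\le[\nu_t]_1\,t^{-1/4}|B|^{1/(2d)}.
\]
Integrate in $t$ and use Cauchy--Schwarz.
\qed

Every admissible operator satisfies (\ref{small}) locally, after a change
of scale. Let $\sG$ be admissible on $E_m$, let $Y$ be a solution started
at $y$, and let $h>0$. Renumber the coordinates so that $v_i(y)=0$ exactly
for $i\le m'$, and define
\begin{equation}\label{scale}
V^i_t=\frac{Y^i_{ht}}{h\gamma_i(y)}\quad(i\le m'),\qquad
V^i_t=\frac{Y^i_{ht}-y_i}{\sqrt{h(\gamma_iv_i)(y)}}\quad(i>m').
\end{equation}

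\begin{lemma}\label{rescale}
Use $m'$ in place of $m$, and $\theta_i=\beta_i(y)/\gamma_i(y)$ for
$i\le m'$. Then $V$ satisfies (\ref{ito}). There is $r>0$ such that
(\ref{small}) holds whenever $h\le r$ and $|Y_{ht}-y|\le r$. If $y$ ranges
over a compact subset of the interior of $E_m$, then $m'=0$, and $r$ can be
chosen to depend only on that set, the $\gamma_i$, and the growth bound for
the $\beta_i$.
\end{lemma}

\proof
The coefficients $(\gamma^i_t,\beta^i_t)$ of $V$ are the values at $Y_{ht}$
of
\[
\Big(\frac{\gamma_i}{\gamma_i(y)},\ \frac{\beta_i}{\gamma_i(y)}\Big)
\quad(i\le m'),\qquad
\Big(\frac{\gamma_iv_i}{(\gamma_iv_i)(y)},\
\frac{\sqrt h\,\beta_i}{\sqrt{(\gamma_iv_i)(y)}}\Big)\quad(i>m').
\]
The first three of these functions are continuous at $y$, the fourth is
$O(\sqrt h)$ near $y$, and $\eps$ does not depend on $h$. When $m'=0$,
$\eps$ depends only on $d$, and the last assertion follows from uniform
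continuity.
\qed

\section{Existence}

\begin{proposition}\label{exist}
An admissible operator $\sG$ has a solution for every initial law with
compact support.
\end{proposition}

\proof
For integers $k\ge2/\delta$, let $\beta^k_i(y)$ be the average of $\beta_i$
over the cube $y+[0,1/k]^d$, and let $\sG^k$ be $\sG$ with this drift. The
$\beta^k_i$ are continuous, have a common linear growth bound, and converge
to $\beta_i$ a.e. For $i\le m$ we have $\beta^k_i\ge\delta$ on
$\{y_i\le\delta/2\}$. Extend all coefficients to $\R^d$ by replacing $y_i$
with $y_i^+$ for $i\le m$. By (ii) there is a solution $\P_k$ for $\sG^k$
with the given initial law. It stays in $E_m$, since for $i\le m$ the
coordinate $Y^i$ would be increasing on any interval where it was negative.
By (ii) again, a subsequence of $(\P_k)$ converges weakly to a law
$\P_\infty$.

Fix $t_0>0$ and let $\mu_k(B)=\E_k\int_0^{t_0}1_B(Y_t)\,dt$. We claim that
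\begin{equation}\label{uac}
\sup_k\mu_k(B)\to0\qquad\mbox{as }|B|\to0 .
\end{equation}

Let $i\le m$ and choose $q\in(0,1)$ with $(1-q)\gamma_i\le\delta/2$. For
$0<\eta\le\delta/2$,
\[
\sG^k(y_i+\eta)^q\ge q(y_i+\eta)^{q-1}\big(\beta^k_i-\delta/2\big)
\ge c\,\eta^{q-1}1_{\{y_i\le\eta\}}-c'(1+|y|).
\]
It\^o's formula and the moment bounds give
$\mu_k(y_i\le\eta)\le c\eta^{1-q}$. The moment bounds also control the mass
of $\mu_k$ near infinity, uniformly in $k$. So it is enough to prove
(\ref{uac}) for subsets $B$ of a fixed compact set $K$ in the interior of
$E_m$.

Choose $r$ so small that the closed $r$-neighborhood $K'$ of $K$ lies in
the interior, and Lemma \ref{rescale} holds with this $r$ for all $\sG^k$
and all $y\in K'$. Divide $[0,t_0]$ into intervals $[s,s+h]$ of equal
length $h\le r$. A path that visits $B$ during $[s,s+h]$ either moves a
distance $r$ from $Y_s$ in that interval or has $Y_s\in K'$. On
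$\{Y_s\in K'\}$, condition on $\sF_s$ and rescale $Y_{s+\cdot}$ as in
(\ref{scale}). Once $Y$ has moved a distance $r$, switch the coefficients
of $V$ to $\gamma^i=1$ and $\beta^i=0$. Then (\ref{occ}) applies to the
resulting process. Summing over the intervals,
\[
\mu_k(B)\le t_0\,\P_k\Big(\sup_{s,t\le t_0,\ |t-s|\le h}|Y_t-Y_s|\ge r\Big)
+c(h)|B|^{1/(2d)},
\]
with $c(h)$ independent of $k$ and $B$. By tightness, the first term tends
to $0$ with $h$, uniformly in $k$. This proves (\ref{uac}). We may include
$k=\infty$ in (\ref{uac}), by weak convergence for open $B$ and by outer
regularity of Lebesgue measure for general $B$.

Let $f\in C_c^\infty(\R^d)$. The functions $\sG^jf$ are continuous,
uniformly bounded, and supported in one compact set, and they converge to
$\sG f$ a.e. By (\ref{uac}) and Egorov's theorem,
\[
\eta_j:=\sup_{k\le\infty}\mu_k(|\sG^jf-\sG f|)\to0 .
\]
If $s<t\le t_0$ and $H$ is a continuous $\sF_s$-measurable functional with
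$|H|\le1$, the martingale property under $\P_k$ gives
\[
\Big|\E_k\Big[H\Big(f(Y_t)-f(Y_s)-\int_s^t\sG^jf(Y_u)\,du\Big)\Big]\Big|
\le\eta_j+\eta_k .
\]
Let $k\to\infty$ along the subsequence, and then let $j\to\infty$. As $t_0$
is arbitrary, $\P_\infty$ is a solution for $\sG$.
\qed

\section{Uniqueness}

We begin with coefficients that are close to those of the model.

\begin{proposition}\label{near}
Let $\theta_i$ and $\eps$ be as in Sections 3 and 4. Suppose $\sG$ is
admissible, with $|\gamma_i-1|\le\eps$ and $|\beta_i-\theta_i|\le\eps$ on
$E_m$ for all $i$. Then any two solutions $\P,\P'$ for $\sG$ started at $0$
agree on $\sF_1$.
\end{proposition}

\proof
Suppose $(Y_{t_0},\dots,Y_{t_j})$ has the same law under $\P$ and $\P'$,
where $0=t_0<\dots<t_j=s<1$. This is true for $j=0$. By induction, it
suffices to show that any time $t\in(s,1]$ can be added to the list. Let
$H$ be a Borel function of this vector with $0\le H\le1$. Define
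$\sigma_t=0$ for $t\le s$, and
\[
\sigma_t(B)=\E[H;Z_t\in B]-\E'[H;Z_t\in B],\qquad s<t\le1 .
\]
By hypothesis $\sigma_t(1)=0$, and if $s>0$ the right side vanishes at
$t=s$.

In (\ref{Z}) we now have $e^T_t=e^T(t,Z_t)$, with the same function $e^T$
under both laws. So $\sigma_t(u)$ is locally absolutely continuous and
satisfies (\ref{forward}) with $\sigma^T_t=e^T(t,\cdot)\sigma_t$. Lemma
\ref{norms}(b) gives $[\sigma^T_t]_1\le\eps[\sigma_t]_1$. Also
$|\sigma_t|\le\nu_t+\nu_t'$, where $\nu_t$ and $\nu_t'$ are the two laws of
$Z_t$. Hence $I_1(\sigma)<\infty$, by Lemma \ref{norms}(b) and Theorem
\ref{density}. Lemma \ref{energy} yields
$I_1(\sigma)\le\frac12I_1(\sigma)$. Thus $\sigma_t=0$ for a.e.\ $t$, and
then for every $t$ by continuity of paths.
\qed

It remains to localize. Let
$\tau_r=r\wedge\inf\{t:|Y_t-Y_0|\ge r\}$.

\begin{corollary}\label{local}
If $\sG$ is admissible and $y\in E_m$, there is $r>0$ such that all
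solutions for $\sG$ started at $y$ agree on $\sF_{\tau_r}$.
\end{corollary}

\proof
Take $r$ as in Lemma \ref{rescale}, with $r<y_i$ for $m'<i\le m$, and let
$h=r$. The change of variables (\ref{scale}) maps
$\{y'\in E_m:|y'-y|\le r\}$ onto the intersection $C$ of $E_{m'}$ with a
solid ellipsoid centered at $0$. Extend the coefficients of $V$ from $C$ to
$E_{m'}$ by composing with the radial retraction onto $C$. This retraction
is continuous and preserves the faces, and $\eps\le\theta_i/2$ for
$i\le m'$. The extended operator is therefore admissible and satisfies the
hypotheses of Proposition \ref{near}. Up to time $\tau_r/r\le1$, the
process $V$ is a solution for it. By Proposition \ref{exist} and (iii), the
stopped process can be continued to a solution for all time. So its law is
determined by Proposition \ref{near}.
\qed

The radius $r$ may shrink to $0$ as $y$ approaches the boundary, so we
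finish with a maximality argument.

\medskip
\noindent{\bf Proof of Theorem \ref{G}.}
Existence is Proposition \ref{exist}. Let $\P$ and $\P'$ be solutions
started at $y$. Call a stopping time $S\le\infty$ \emph{good} if $\P=\P'$
on $\sF_S$. The time $S_0=0$ is good. An increasing limit of good times is
good, because the stopped paths converge. Given $S_j$, choose a good
$S_{j+1}\ge S_j$ for which $\E e^{-S_{j+1}}$ is within $2^{-j}$ of its
infimum over all such choices. Then $S=\lim S_j$ is good. Any good
$S'\ge S$ has $\E e^{-S'}\ge\E e^{-S}-2^{-j}$ for every $j$, so $S'=S$
$\P$-a.s.

Suppose $\P(S<\infty)>0$. On $\{S<\infty\}$, let $\Q$ and $\Q'$ be the
regular conditional laws of $Y_{S+\cdot}$ given $\sF_S$ under $\P$ and
$\P'$. By (iii), and since $\P=\P'$ on $\sF_S$, both are a.s.\ solutions
started at $Y_S$. The events
\[
G_k=\{S<\infty,\ \Q=\Q'\mbox{ on }\sF_{\tau_{1/k}}\}
\]
belong to $\sF_S$, because $\sF_{\tau_{1/k}}$ is countably generated. By
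Corollary \ref{local}, $\P(G_k)>0$ for some $k$. Let
$S'=S+\tau_{1/k}(Y_{S+\cdot})$ on $G_k$, and $S'=S$ elsewhere. Then $S'$ is
a stopping time, and conditioning on $\sF_S$ shows that it is good. But
$S'>S$ on $G_k$, a contradiction. Hence $S=\infty$ a.s.\ under both laws,
and $\P=\P'$.
\qed

\end{document}
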